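\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bB{\mathbb{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\ff{\mathsf{f}}
\newcommand\fg{\mathsf{g}}

\begin{document}

\title{\bf A sharp $L^p$-theory of SPDEs with gradient noise
driven by L\'evy processes}
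\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unique solvability in the spaces $H^\gamma_p$, $p\geq 2$, for
non-divergence form SPDEs driven by L\'evy processes, when first derivatives
of the solution appear in the jump part. The coefficients are random and only
measurable in time. The jumps need no moments and do not enter the
parabolicity condition. The solution gains two derivatives in the Lorentz
space $L^{2,p}$ in time, and for square integrable noise its norm has all
moments of order less than two. Examples show that the path regularity and,
for $p>2$, the range of moments are optimal.
\end{abstract}

\section{Introduction}

Fix a complete probability space $(\Omega,\cF,P)$ with a filtration
$\{\cF_t\}$ satisfying the usual conditions, and write $\cP$ for its
predictable $\sigma$-field. Let $Z^1,Z^2,\dots$ be independent, adapted, real
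L\'evy processes whose increments after any time $t$ are jointly independent
of $\cF_t$. The subject of this article is the equation
\begin{equation}\label{main}
du=(a^{il}u_{x^ix^l}+b^iu_{x^i}+cu+f)\,dt
+(\sigma^{ik}u_{x^i}+\mu^ku+g^k)\,dZ^k_t,\qquad u(0)=u_0,
\end{equation}
on $[0,T]\times\bR^d$. The coefficients and the free terms depend on
$(\omega,t,x)$.

For Wiener processes the $L^p$-theory of \eqref{main} is due to Krylov
\cite{Kr}. For pure jump processes, Chen and Kim \cite{CK} (see \cite{CK14}
for the journal version) proved two theorems. Their Theorem 2.7, which builds
on \cite{CK2}, treats $p=2$ under the condition
\begin{equation}\label{CKpar}
\Big(a^{il}-\frac12\sum_k\sigma^{ik}\sigma^{lk}\int z^2\nu_k(dz)\Big)
\geq\delta I,
\end{equation}
where $\nu_k$ is the L\'evy measure of $Z^k$. The variational theory
\cite{G,BGV} uses coercivity conditions of the same kind. Their Theorem 2.9
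treats $p>2$. It requires $p$-th moments of the jumps, additional smoothness
of $g$ and, above all, $\sigma^{ik}=0$.

The $L^p$-theory with jumps has since been extended to non-local,
higher order and time-fractional equations \cite{KK,IK,MP,KP}; see also
\cite{BH}. In particular, the sharp condition on the free term is known: for
$u\in L^p(\Omega\times(0,T);H^{\gamma+2}_p)$ the coefficient of $dZ^k$ should
have $\gamma+2-2/p$ derivatives \cite{MP,KP}. The term $\sigma^{ik}u_{x^i}$
has only $\gamma+1$, so it lies outside these estimates when $p>2$. Gy\"ongy
and Wu \cite{GW} allow jump terms $u(x+h(x))-u(x)$, but those lose no
derivative at a jump. To our knowledge, no $L^p$-theory with $p>2$ has
allowed $\sigma^{ik}\neq0$ in front of a discontinuous process.

We give such a theory. For finitely many driving processes it reads as
follows. Let the $Z^k$ be \emph{arbitrary}, and impose the parabolicity
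condition on their Gaussian parts only. If $f$ has $\gamma$ derivatives in
$L^p$, and $g^k$ and $u_0$ have $\gamma+1$, then \eqref{main} has a unique
solution, and almost surely
\[
u\in L^\infty(0,T;B^{\gamma+1}_{p,p})\cap L^p(0,T;H^{\gamma+1+2/p}_p)
\cap L^{2,p}(0,T;H^{\gamma+2}_p).
\]
If the $Z^k$ are square integrable, the corresponding norm has moments of
every order $q<2$. All three spaces are optimal, and for $p>2$ so is the range
$q<2$. The form of the result has to differ from that of \cite{CK}: when
$\sigma\neq0$, every Sobolev norm of $u(t)$ can have infinite moments of all
orders $q>2$, even for Schwartz data.

The proof starts from energy estimates for the Littlewood--Paley blocks of
$u$, a standard method for deterministic equations \cite{BCD}. A jump of size
$z$ can multiply the $j$-th block by $2^j|z|$. We compensate for this with a
random weight that depends on $j$ and on the past jumps only. The weighted
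blocks satisfy an estimate of Krylov's type in $L^p(\Omega\times(0,T))$, and
the Lorentz space comes from a weak type bound on the weights. This works when
the jumps have small total variance, and an equivalent change of measure
reduces everything to that case. The integration by parts in Lemma
\ref{L:static} is adapted from the Bernstein inequality of Planchon \cite{Pl}
and Danchin \cite{Da}. That a parabolicity condition may depend on the order
of the moment was observed, for Wiener noise, by Brze\'zniak and Veraar
\cite{BV}.

Section 2 contains the solvability result, Theorem \ref{T:main}, and the
examples, Theorem \ref{T:sharp}. Section 3 treats jumps of small variance.
The two theorems are proved in Section 4.

Some notation. We write $D_iu=u_{x^i}$ and $(u,\phi)$ for the pairing of a
distribution with a test function. Repeated spatial indices $i,l$ are summed,
and so is $k$ in front of $dZ^k$. The dyadic index $j\geq0$ is never summed
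implicitly. The norm of $L^p(\bR^d)$ is $\|\cdot\|_p$, and for a sequence of
functions $V=(V_j)$ we put $\|V\|_p=\|(\sum_jV_j^2)^{1/2}\|_p$. The usual
H\"older spaces of bounded functions are denoted by $C^r$, and
$T_t=e^{t\Delta}$. Constants $C$ may change from line to line.

\section{Main results}

Throughout, $p\in[2,\infty)$, $\gamma\in\bR$ and $T\in(0,\infty)$. Let $N^k$
be the jump measure of $Z^k$ and $\wt N^k(dt,dz)=N^k(dt,dz)-\nu_k(dz)dt$. The
L\'evy--It\^o decomposition is
\[
Z^k_t=\alpha_kt+\beta_kW^k_t+\int_{|z|<1}z\,\wt N^k(t,dz)
+\int_{|z|\geq1}z\,N^k(t,dz).
\]

\begin{assumption}\label{A:noise}
There are $m\in[0,2]$ and $K<\infty$ such that
\[
\lambda_k:=|\alpha_k|+\beta_k^2+\int(z^2\wedge|z|^m)\,\nu_k(dz)
\qquad\text{satisfy}\qquad\sum_k\lambda_k\leq K.
\]
\end{assumption}

With $m=0$ this holds for every finite family of L\'evy processes. For an
infinite family, constant factors may of course be moved from
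$(\sigma^k,\mu^k,g^k)$ to $Z^k$.

\begin{assumption}\label{A:coef}
(i) The coefficients are $\cP\otimes\mathcal B(\bR^d)$-measurable,
$a^{il}=a^{li}$, the vectors $\sigma^k=(\sigma^{ik})_i$ satisfy
$|\sigma^k|\leq K$, and for some $\delta>0$
\begin{equation}\label{par}
\delta I\leq\Big(a^{il}-\frac12\sum_k\beta_k^2\sigma^{ik}\sigma^{lk}\Big)
\leq(a^{il})\leq KI.
\end{equation}
(ii) There are $\kappa_0\in(0,1]$ and $K_1<\infty$ such that, for all
$\omega,t,k$, the norms of $a^{il},b^i,c$ in $C^{|\gamma|+\kappa_0}$ and of
$\sigma^{ik},\mu^k$ in $C^{|\gamma+1|+\kappa_0}$ are at most $K_1$.
\end{assumption}

We put $\kappa=\kappa_0/4$. Fix a smooth radial $\chi$ with $\chi(\xi)=1$ for
$|\xi|\leq1$ and $\chi(\xi)=0$ for $|\xi|\geq2$. Let $\Delta_0$ and
$\Delta_j$, $j\geq1$, be the Fourier multipliers with symbols $\chi(\xi)$ and
$\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. The Bessel potential and Besov norms are
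\[
\|u\|_{H^s_p}=\|(1-\Delta)^{s/2}u\|_p,\qquad
\|u\|_{B^s_{p,r}}=\big|(2^{js}\|\Delta_ju\|_p)_j\big|_{\ell^r}.
\]
We use the following classical facts (see \cite{T}):
\begin{equation}\label{LP}
\|u\|_{H^s_p}\asymp\|(2^{js}\Delta_ju)_j\|_p,\qquad
B^s_{p,2}\subset H^s_p\subset B^s_{p,p},\qquad
H^s_p\not\subset B^s_{p,r}\ \text{ if }r<p.
\end{equation}
Also, functions in $C^r$ are pointwise multipliers of $B^s_{p,2}$ for
$|s|<r$, and $B^s_{p,\infty}\subset B^{s'}_{p,1}$ for $s'<s$. Set
\[
\bH^s_p=L^p(\Omega\times(0,T),\cP;H^s_p),\qquad
\bB^s=L^2(\Omega\times(0,T),\cP;B^s_{p,2}).
\]

The Lorentz quasi-norm $\|h\|_{L^{q,r}(0,T)}$ is the norm of $t^{1/q}h^*(t)$
in $L^r(dt/t)$, where $h^*$ is the decreasing rearrangement of $|h|$. Thus
$L^2=L^{2,2}\subset L^{2,p}\subset L^q$ on $(0,T)$ for $q<2$. Let
$\cX^{\gamma+2}_p$ be the space of c\`adl\`ag paths
$u:[0,T]\to B^{\gamma+1}_{p,p}$ with
\[
\|u\|_{\cX^{\gamma+2}_p}:=\sup_{t\leq T}\|u(t)\|_{B^{\gamma+1}_{p,p}}
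+\|u\|_{L^p(0,T;H^{\gamma+1+2/p}_p)}+\|u\|_{L^{2,p}(0,T;H^{\gamma+2}_p)}
<\infty.
\]
The interpolation inequality $\|u\|_{B^{\gamma+2-\kappa}_{p,2}}\leq
C\|u\|_{H^{\gamma+2}_p}^{1-\kappa}\|u\|_{B^{\gamma+1}_{p,p}}^{\kappa}$ gives
\begin{equation}\label{emb}
\cX^{\gamma+2}_p\subset L^2(0,T;B^{\gamma+2-\kappa}_{p,2}).
\end{equation}

\begin{defn}\label{D:sol}
A solution of \eqref{main} is an adapted c\`adl\`ag
$H^{\gamma-\kappa}_p$-valued process $u$, with almost all paths in
$L^2(0,T;B^{\gamma+2-\kappa}_{p,2})$, such that for each Schwartz function
$\phi$, almost surely for all $t\leq T$,
\begin{align*}
(u(t),\phi)=(u_0,\phi)&+\int_0^t(a^{il}u_{x^ix^l}+b^iu_{x^i}+cu+f,\phi)\,ds\\
&+\sum_k\int_0^t(\sigma^{ik}u_{x^i}+\mu^ku+g^k,\phi)\,dZ^k_s .
\end{align*}
\end{defn}

In the stochastic integrals $u$ stands for $u(s-)$, replaced by $0$ on the
predictable null set where it is not in $B^{\gamma+2-\kappa}_{p,2}$. The
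series converges uniformly in probability, as will be seen in Section 4.

\begin{thm}\label{T:main}
Let Assumptions \ref{A:noise} and \ref{A:coef} hold. Suppose that $u_0$ is
$\cF_0$-measurable and
\begin{equation}\label{data}
\cN^p:=\E\|u_0\|^p_{B^{\gamma+1}_{p,p}}+\|f\|^p_{\bH^\gamma_p}
+\sum_k\lambda_k\|g^k\|^p_{\bH^{\gamma+1}_p}<\infty .
\end{equation}
Then \eqref{main} has a unique solution. Almost all its paths belong to
$\cX^{\gamma+2}_p$, and
\begin{equation}\label{est}
\E\|u\|^q_{\cX^{\gamma+2}_p}\leq C\cN^q\qquad\text{whenever }0<q<m.
\end{equation}
The constant depends only on $d,p,q,m,\gamma,\kappa_0,\delta,K,K_1,T$ and the
laws of the $Z^k$.
\end{thm}

\begin{remark}\rm
(i) For square integrable noise and any $q<2$ we get
$\E\int_0^T\|u\|^q_{H^{\gamma+2}_p}dt\leq C\cN^q$. If $\gamma+1-d/p$ is
positive and not an integer, then $u$ is c\`adl\`ag in $C^{\gamma+1-d/p}$ and
belongs to $L^{2,p}(0,T;C^{\gamma+2-d/p})$.

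(ii) For $p=2$, $\cX^{\gamma+2}_2$ consists of the c\`adl\`ag
$H^{\gamma+1}_2$-valued paths in $L^2(0,T;H^{\gamma+2}_2)$. So in our setting
\eqref{CKpar} is needed neither for solvability in this space nor for moments
of order below two.
\end{remark}

Parts (i)--(iii) of the next theorem show that the conclusions are optimal.
Parts (iv) and (v) concern the two points where we assume more than
\cite[Theorem 2.7]{CK}: the summability in $k$, and the margin $\kappa_0>0$
when $\gamma$ is an integer.

\begin{thm}\label{T:sharp}
Let $d=1$. In (i)--(iii), $Z$ is a Poisson process of rate one, $\sigma$ is
any non-zero constant, and $u$ solves $du=(u_{xx}+f)dt+\sigma u_x\,dZ_t$.
\begin{description}
\item{(i)} For each $r\in[1,p)$ there are non-random $u_0\in H^{\gamma+2}_p$
and $f\in H^\gamma_p$ with the following property. Almost surely on
$\{Z_T\geq1\}$, we have $u(t)\notin B^{\gamma+1}_{p,r}$ for some $t$,
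$u\notin L^{2,r}(0,T;H^{\gamma+2}_p)$, and $u\notin L^p(0,T;H^s_p)$ for all
$s>\gamma+1+2/p$.
\item{(ii)} If $p>2$, there are such data with
$\E\sup_{t\leq T}\|u(t)\|^2_{B^{\gamma+1}_{p,p}}=\infty$.
\item{(iii)} If $u_0(x)=e^{-x^2}$ and $f=0$, then
$\E\|u(t)\|^q_{H^s_p}=\infty$ for all $q>2$, $s\in\bR$ and $t>0$.
\item{(iv)} Let $p>2$, $\eps>0$, and let the $Z^k$ be independent Poisson
processes of rate one. There is a family of problems
$du=u_{xx}dt+\sigma^ku_x\,dZ^k_t$ with $\sum_k|\sigma^k|^2\leq\eps^2$, in
which $(\sigma^k)_k$ is bounded in $C^n(\bR;\ell^2)$ and $u_0$ is bounded in
$H^n_p$ for every $n$, while $\|u(T)\|_{H^s_p}$ is unbounded in probability
for every $s$.
\item{(v)} Let $p>2$, $\gamma=-1$, $T=1$ and $1<q<2$. There are non-random
$\sigma_n(t,x)$, bounded by $1$ and with a common modulus of continuity in
$x$, for which the best constant in \eqref{est} for
$du=u_{xx}dt+\sigma_nu_x\,dW_t$ tends to infinity.
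\end{description}
\end{thm}

\begin{remark}\label{R:limits}\rm
(i) By part (iii), the $p$-th moment estimate of \cite[Theorem 2.9]{CK}
cannot be extended to $\sigma\neq0$ with any loss of derivatives. For
$\sigma=0$ that theorem is stated with $\gamma+1+\eps$ derivatives of $g$, for
any $\eps>0$. In fact $\eps\geq1-2/p$ is necessary, in agreement with
\cite{MP,KP}; see the proof of part (i).

(ii) Two endpoint questions are not settled here. One is whether \eqref{est}
holds for $q=m<2$. The other is whether, for integer $\gamma$, the margin
$\kappa_0$ can be dropped for the smoother initial data of \cite{CK}. Part (v)
uses data that are bounded only in $B^{\gamma+1}_{p,p}$.
\end{remark}

\section{SPDEs with small jump variance}

In this section Assumption \ref{A:coef} holds, and Assumption \ref{A:noise}
is replaced by the following one. Each $Z^k$ is either $\beta_kW^k$, or
$\int z\,\wt N^k(t,dz)$ with $\beta_k=0$, and
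\begin{equation}\label{small}
\wh\lambda_k:=\E|Z^k_1|^2,\qquad\sum_k\wh\lambda_k\leq K,\qquad
\int z^2\,\nu(dz)\leq\eta,\quad\text{where }\nu=\sum_k\nu_k .
\end{equation}
The number $\eta=\eta(d,p,\delta,K)>0$ is chosen small enough for Lemmas
\ref{L:two}, \ref{L:weighted} and \ref{L:Y}.

Since $L^p$ has martingale type 2, the integral $\int h^kdZ^k$ is a
c\`adl\`ag $L^p$-valued local martingale whenever the $h^k$ are predictable
and $I:=\int_0^T\sum_k\wh\lambda_k\|h^k\|_p^2\,dt<\infty$ a.s. The second
moment of its supremum is at most $C\E I$. It\^o's formula holds in its usual
form for $C^2$ functions on $L^p(\bR^d;\bR^n)$ whose second derivative is
uniformly continuous on bounded sets; see, for instance, \cite{ZBL}.

\begin{lemma}\label{L:comm}
Let $r>2\kappa$, $a\in C^r$ and $2\kappa-r<s<r$. Then
\[
\sum_j4^{js}\|[\Delta_j,a]v\|_p^2\leq C|a|_{C^r}^2\|v\|^2_{B^{s-2\kappa}_{p,2}},
\qquad\text{where }[\Delta_j,a]v=\Delta_j(av)-a\Delta_jv .
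\]
\end{lemma}

\pf Let $|a|_{C^r}=1$ and write $v=\sum_n\Delta_nv$. Since
$a\in C^{2\kappa}$, the kernel of $[\Delta_j,a]$ shows that its norm on $L^p$
is at most $C4^{-j\kappa}$. We use this for $|n-j|\leq4$. If $|n-j|>4$, then
$[\Delta_j,a]\Delta_nv=\Delta_j(a\Delta_nv)$, and only frequencies of $a$
comparable to $2^{n\vee j}$ contribute. This term therefore has norm at most
$C2^{-r(n\vee j)}\|\Delta_nv\|_p$. In both cases
\[
2^{js}\|[\Delta_j,a]\Delta_nv\|_p\leq
C2^{-\eps|n-j|}\,2^{n(s-2\kappa)}\|\Delta_nv\|_p,
\qquad\eps=(r-s)\wedge(r+s-2\kappa)>0.
\]
Young's inequality for sequences finishes the proof. \qed

Next we introduce a model equation for the $j$-th block. Fix a radial
$\varphi\in C_c^\infty(\bR^d\setminus\{0\})$ equal to $1$ for
$1/2\leq|\xi|\leq2$. Let $P_0=0$, and for $j\geq1$ let $P_j$ have symbol
$\varphi(2^{-j}\xi)$, so that $P_j\Delta_j=\Delta_j$. We have
$P_j=2^{-j}D_iR^i_j$ with $R^i_j=2^jD_i\Delta^{-1}P_j$. The operators $R^i_j$
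and $2^{-j}D_iP_j$ are convolutions with dilates of fixed Schwartz functions.
Hence the Fefferman--Stein maximal inequality gives
\begin{equation}\label{FS}
\|(R^i_jV_j)_j\|_p+\|(2^{-j}D_iP_jV_j)_j\|_p\leq C(d,p)\|V\|_p .
\end{equation}
Let $\eps_0\in(0,1]$; it is fixed in Lemma \ref{L:static}. Mollify $a$ and
$\sigma^k$ in $x$ with a smooth compactly supported probability density, at a
scale which is a small fixed multiple of $2^{-j}$. This gives $a_j,\sigma^k_j$
with
\begin{equation}\label{moll}
|a_j-a|+|\sigma^k_j-\sigma^k|\leq\eps_04^{-j\kappa},\qquad
|Da_j|\leq C2^j4^{-j\kappa}.
\end{equation}
By Jensen's inequality they still satisfy \eqref{par}. Put
\[
L_jv=D_i(a^{il}_jD_lv)-\eps_04^j(v-P_jv),\qquad
\Lambda^k_jv=\begin{cases}\sigma^{ik}_jD_iv&\text{if }\beta_k\neq0,\\
\sigma^{ik}_jD_iP_jv&\text{if }\beta_k=0.\end{cases}
\]
The model equation at level $j$ is
\begin{equation}\label{model}
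dv=(L_jv+4^j\ff)\,dt+(\Lambda^k_jv+2^j\fg^k)\,dZ^k_t .
\end{equation}
Its solutions are understood to be adapted, c\`adl\`ag in $L^p$, with paths
in $L^2(0,T;H^2_p)$. The free terms are predictable, with
$\|\ff\|_p^2+\sum_k\wh\lambda_k\|\fg^k\|_p^2$ integrable in time a.s.

We estimate all levels at once by means of one convex function. For a
finitely supported real sequence $y=(y_j)_{j\geq0}$, let
$y_{\leq n}=(y_0,\dots,y_n)$, let $|\cdot|$ be the Euclidean norm, and define
\[
F(y)=\sum_{n\geq0}4^{-n}|y_{\leq n}|^p,\qquad
G_j(y)=\sum_{n\geq j}4^{j-n}|y_{\leq n}|^{p-2},\qquad
Q_y(e)=\sum_j4^{-j}G_j(y)e_j^2 .
\]
Differentiating term by term, we get
\begin{equation}\label{F1}
\partial_jF(y)=p4^{-j}G_j(y)y_j,\qquad
pQ_y(e)\leq F''(y)(e,e)\leq p(p-1)Q_y(e).
\end{equation}
Moreover,
\begin{equation}\label{F2}
G_j(y)\leq\tfrac43|y|^{p-2},\qquad p\sum_jG_j(y)y_j^2\geq2|y|^p,\qquad
F(y)\asymp\sum_j4^{-j}|y_j|^p .
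\end{equation}
For the second relation, sum the inequalities
$|y_{\leq j}|^p-|y_{\leq j-1}|^p\leq\frac p2|y_{\leq j}|^{p-2}y_j^2$. For the
third, apply Young's inequality to
$4^{-n/p}|y_{\leq n}|\leq\sum_{j\leq n}4^{(j-n)/p}4^{-j/p}|y_j|$.

\begin{lemma}\label{L:static}
There are $\eps_0$ and $C$, depending only on $d,p,\delta,K$, with the
following property. Let $V_j\in H^2_p$ and $\ff_j,\fg^k_j\in L^p$ vanish for
$j$ outside a finite set, and put $e^k=(\Lambda^k_jV_j+2^j\fg^k_j)_j$. Then
\begin{multline*}
\int_{\bR^d}\Big[\sum_j\partial_jF(V)(L_jV_j+4^j\ff_j)
+\frac12\sum_k\beta_k^2F''(V)(e^k,e^k)\Big]dx\\
\leq-\eps_0\|V\|_p^p
+C\|V\|_p^{p-2}\Big(\|\ff\|_p^2+\sum_k\beta_k^2\|\fg^k\|_p^2\Big).
\end{multline*}
\end{lemma}

\pf Until $\eps_0$ is chosen, the constants do not depend on it. Put
\[
\cD=\sum_i\int Q_V(D_iV)\,dx,\qquad
\cG=\|V\|_p^{p-2}\sum_k\beta_k^2\|\fg^k\|_p^2 .
\]
By \eqref{F2} and H\"older's inequality, any sequence of functions $h$
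satisfies
\begin{equation}\label{Qh}
\int Q_V\big((2^jh_j)_j\big)\,dx\leq\tfrac43\|V\|_p^{p-2}\|h\|_p^2 .
\end{equation}

Integration by parts turns the second order term into
$-\int F''(V)(D_iV,(a^{il}_jD_lV_j)_j)\,dx$. Suppose for a moment that
$a_j,\sigma_j^k,\fg^k$ are replaced by $a,\sigma^k,0$. Then this term and the
sum over $k$ add up to
\[
-\int\Big(a^{il}-\frac12\sum_k\beta_k^2\sigma^{ik}\sigma^{lk}\Big)
F''(V)(D_iV,D_lV)\,dx\leq-p\delta\cD ,
\]
by \eqref{par} and \eqref{F1}, since the matrix $F''(V)(D_iV,D_lV)$ is
non-negative. The form $Q_V$ is diagonal. So by the Cauchy--Schwarz
inequality for $F''(V)$, \eqref{moll} and \eqref{Qh}, the error made in this
replacement is at most $C(\eps_0\cD+\cD^{1/2}\cG^{1/2}+\cG)$.

By \eqref{F2}, the terms $-\eps_04^jV_j$ contribute at most
$-2\eps_0\|V\|_p^p$. For the terms with $P_j$ we integrate by parts again and
use \eqref{Qh} and \eqref{FS}:
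\begin{align*}
\eps_0\sum_j4^j\int\partial_jF(V)P_jV_j\,dx
&=-\eps_0\int F''(V)\big(D_iV,(2^jR^i_jV_j)_j\big)\,dx\\
&\leq C\eps_0\cD^{1/2}\|V\|_p^{p/2}
\leq\frac{\eps_0}2\|V\|_p^p+C\eps_0\cD .
\end{align*}
The terms with $\ff$ contribute at most
$C\|V\|_p^{p-1}\|\ff\|_p\leq\frac{\eps_0}2\|V\|_p^p
+C\eps_0^{-1}\|V\|_p^{p-2}\|\ff\|_p^2$. Finally,
$C\cD^{1/2}\cG^{1/2}\leq\delta\cD+C'\cG$. For small $\eps_0$ the total
coefficient of $\cD$ is non-positive, and the lemma follows. \qed

\begin{lemma}\label{L:two}
If $\eta$ is small enough, then every solution of \eqref{model} and every
stopping time $\tau\leq T$ satisfy
\[
\E\Big[4^{-j}\|v(\tau)\|_p^2+\int_0^\tau\|v\|_p^2\,dt\Big]\leq
C\,\E\Big[4^{-j}\|v(0)\|_p^2+\int_0^\tau\Big(\|\ff\|_p^2
+\sum_k\wh\lambda_k\|\fg^k\|_p^2\Big)dt\Big],
\]
where $C=C(d,p,\delta,K)$.
\end{lemma}

\pf Assume the right-hand side is finite. Apply It\^o's formula to
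$\Psi(v)=(\eps+\|v\|_p^p)^{2/p}$, $\eps>0$. If $V$ has the single entry
$V_j=v$, then $\int F(V)dx=\frac434^{-j}\|v\|_p^p$. So by Lemma
\ref{L:static} and the concavity of $s\mapsto(\eps+s)^{2/p}$, the drift and
the Gaussian correction together are at most
\[
-\frac{3\eps_0}{2p}4^j\|v\|_p^p(\eps+\|v\|_p^p)^{2/p-1}
+C4^j\Big(\|\ff\|_p^2+\sum_k\beta_k^2\|\fg^k\|_p^2\Big).
\]
We have $\Psi''(v)(h,h)\leq2(p-1)\|h\|_p^2$, and
$\|\Lambda^k_jv\|_p\leq C2^j\|v\|_p$ when $\beta_k=0$. Hence the compensator
of the jump correction has density at most
$C4^j(\eta\|v\|_p^2+\sum_k\wh\lambda_k\|\fg^k\|_p^2)$. Stop so that the local
martingales are martingales and $\int\|v\|_p^2dt$ is bounded, take
expectations, and let $\eps\to0$. For small $\eta$ the term with $\eta$ is
absorbed. Fatou's lemma removes the stopping. \qed

The same argument with $p$-th moments would produce a factor $2^{jp}$ in
place of $4^j$. The following weights correct this. Let
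\[
\theta=\frac12-\frac1p,\qquad\eps_1=\frac{\eps_0}{4p},\qquad N=\sum_kN^k .
\]
Almost surely no two of the $Z^k$ jump together. Define c\`adl\`ag processes
$Y_j\geq1$ by $Y_j(0)=4^j$ and the rules
\[
Y_j(t)=(1\vee4^jz^2)\,Y_j(t-)\ \text{ at an atom $(t,z)$ of $N$},\qquad
Y_j'=-\eps_14^jY_jI_{Y_j>1}\ \text{ between jumps}.
\]
Each $Y_j$ has finitely many jumps in $[0,T]$, because
$\nu(|z|>2^{-j})<\infty$.

\begin{lemma}\label{L:weighted}
For $j$ in a finite set, let $v_j$ solve \eqref{model} at level $j$ with free
terms $\ff_j,\fg^k_j$, and put $V_j=Y_j^{-\theta}v_j$. If $\eta$ is small
enough, then for every stopping time $\tau\leq T$,
\begin{multline*}
\E\Big[\sum_j4^{-j}\|V_j(\tau)\|_p^p+\int_0^\tau\|V\|_p^p\,dt\Big]\\
\leq C\,\E\Big[\sum_j2^{-jp}\|v_j(0)\|_p^p+\int_0^T\Big(\|\ff\|_p^p
+\sum_k\wh\lambda_k\|\fg^k\|_p^p\Big)dt\Big],
\end{multline*}
where $C=C(d,p,\delta,K)$.
\end{lemma}

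\pf {\bf Step 1.} Let $y,h$ be finitely supported sequences, $z\in\bR$, and
\[
z_j=2^jz,\qquad e_j=(1\vee z_j^2)^{-\theta}(y_j+z_jh_j)-y_j .
\]
We claim that
\begin{equation}\label{jump}
F(y+e)-F(y)-\sum_j\partial_jF(y)z_jh_j\leq C(p)\,z^2(|y|^p+|h|^p).
\end{equation}
Put $s_j=|y_j|+|h_j|$. If $|z_j|\leq1$ then $e_j=z_jh_j$, and otherwise
$|e_j|\leq|y_j|+|z_j|^{2/p}|h_j|$. In both cases
\[
e_j^2\leq z_j^2s_j^2,\qquad|e_j|^p\leq z_j^2s_j^p,\qquad
|e_j-z_jh_j|\leq z_j^2s_j .
\]
By Taylor's formula for each term of $F$, and by \eqref{F2},
\[
F(y+e)-F(y)-F'(y)e\leq C\big(Q_y(e)+F(e)\big)
\leq Cz^2\Big(|y|^{p-2}|s|^2+\sum_js_j^p\Big)\leq Cz^2|s|^p .
\]
Also $\sum_j|\partial_jF(y)|\,|e_j-z_jh_j|\leq Cz^2|y|^{p-1}|s|$. This proves
\eqref{jump}.

{\bf Step 2.} Apply It\^o's formula to $\Phi(V)=\int F(V)dx$. Put
$h^k_j=2^{-j}\Lambda^k_jV_j(t-)+Y_j(t-)^{-\theta}\fg^k_j$. Between the jumps
of the weights,
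\[
dV_j=\big(L_jV_j+4^jY_j^{-\theta}\ff_j+\theta\eps_14^jI_{Y_j>1}V_j\big)dt
+2^jh^k_j\,dZ^k_t .
\]
By \eqref{F1} and \eqref{F2}, the last drift term contributes at most
$p\eps_1\|V\|_p^p=\frac{\eps_0}4\|V\|_p^p$. We bound the remaining drift and
the Gaussian correction by Lemma \ref{L:static}. Since $Y_j\geq1$ and
$\sum_k\beta_k^2\leq K$, Young's inequality shows that they contribute at most
\[
-\tfrac34\eps_0\|V\|_p^p+C\|\ff\|_p^p+C\sum_k\beta_k^2\|\fg^k\|_p^p .
\]
When $Z^k$ jumps by $z$, the jump of $V$, including the change of the
weights, is the sequence $e$ of Step 1 with $y=V(t-)$ and $h=h^k$. So the jump
correction is the integral in $x$ of the left side of \eqref{jump}. By
\eqref{FS} it is at most $Cz^2(\|V(t-)\|_p^p+\|\fg^k\|_p^p)$. Compensating, we
obtain
\[
\Phi(V(t))+\Big(\frac{\eps_0}2-C\eta\Big)\int_0^t\|V\|_p^p\,ds\leq\Phi(V(0))
+C\int_0^t\Big(\|\ff\|_p^p+\sum_k\wh\lambda_k\|\fg^k\|_p^p\Big)ds+M_t
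\]
with a local martingale $M$, $M_0=0$. Take $C\eta\leq\eps_0/4$, localize, and
use Fatou's lemma. It remains to recall \eqref{F2} and to note that
$4^{-j}Y_j(0)^{-p\theta}=2^{-jp}$. \qed

The cost of removing the weights is measured by
\[
\Xi=\sup_j\sup_{t\leq T}4^{-j}Y_j(t)+\Big\|\sup_jY_j\Big\|_{L^{1,\infty}(0,T)}.
\]

\begin{lemma}\label{L:Y}
If $\eta\leq\eps_1/8$, then $P(\Xi>R)\leq C/R$ for all $R>0$, where
$C=C(\eps_1,T)$.
\end{lemma}

\pf {\bf Step 1.} Let $\psi(x)=x^{1/2}\wedge x^{-1/2}$ and $\psi(0)=0$. Then
$\sum_{l\in\bZ}\psi(4^lx)\leq3$. Let $X_j(t)=Y_j(t-)I_{Y_j(t-)>1}$, which is
predictable. Fix $J$, and for $n=0,1,\dots$ and $r>0$ set
\[
\Psi_n(r,t)=\sum_{j\leq J}X_j(t)\,\psi\big(4^{nj}rX_j(t)\big),\qquad
S=\int_0^T\!\!\int z^2N(dt,dz).
\]
The function $y\mapsto y\psi(ry)$ is piecewise a power of $y$ with exponent
at least $1/2$. So between jumps $Y_j\psi(rY_j)$ decreases at rate at least
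$\frac12\eps_14^jX_j\psi(rX_j)$. Its total decrease is at most its initial
value plus the sum of its values just after the jumps of $Y_j$. Since
$Y_j(t-)$ equals either $1$ or $X_j(t)$, division by $4^j$ gives
\[
\frac{\eps_1}2\int_0^TX_j\psi(rX_j)\,dt\leq\psi(4^jr)+\int_0^T\!\!\int
z^2\big[\psi(4^jz^2r)+X_j\psi(4^jz^2rX_j)\big]N(dt,dz).
\]
Replace $r$ by $4^{nj}r$ and sum over $j\leq J$:
\begin{equation}\label{rec}
\frac{\eps_1}2\int_0^T\Psi_n(r,t)\,dt\leq3+3S
+\int_0^T\!\!\int z^2\,\Psi_{n+1}(z^2r,t)\,N(dt,dz).
\end{equation}

{\bf Step 2.} The number $A=\sup_{n,r}\E\int_0^T\Psi_n(r,t)dt$ is finite,
because $\psi\leq1$ and $\E Y_j(t)\leq4^j\exp(4^j\eta t)$. By \eqref{rec},
$\frac12\eps_1A\leq3+3\eta T+\eta A$. Thus $A\leq C$ uniformly in $J$. Taking
$n=0$ and $r=1/R$, we get
\begin{equation}\label{weak}
\E\int_0^T\sum_j\Big(R\,I_{X_j>R}+R^{-1}X_j^2I_{X_j\leq R}\Big)dt\leq C
\qquad\text{for all }R>0 .
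\end{equation}
Now let $R\geq1$. Let $\Omega_R$ be the event that $S\leq R$, and that
$z^2X_j(t)\leq R$ for all $j$ and all atoms $(t,z)$ of $N$ with $t\leq T$. By
\eqref{weak} at the level $R/z^2$,
\[
P(\Omega_R^c)\leq\frac{\eta T}R+\int\frac{Cz^2}R\,\nu(dz)\leq\frac CR .
\]
Just after a jump of $Y_j$ we have $4^{-j}Y_j(t)=z^2Y_j(t-)$. Hence
$\sup_{j,t}4^{-j}Y_j(t)\leq R$ on $\Omega_R$.

{\bf Step 3.} It remains to bring the supremum over $r$ inside the
probability. Put $y_j=z^2X_j(t)I_{z^2X_j(t)\leq R}$, and for $l\in\bZ$ let
\[
M_{n,l}=\int_0^T\!\!\int\sum_{j\leq J}y_j\,\psi\big(4^{(n+1)j+l}y_j\big)\,
\big(N(dt,dz)-\nu(dz)dt\big),\qquad M_n=\Big(\sum_lM_{n,l}^2\Big)^{1/2}.
\]
From $\psi(x)\psi(x')\leq(x/x')^{1/4}\psi(x)^{1/2}\psi(x')^{1/2}$ and the
Cauchy--Schwarz inequality we have
$\sum_l\psi(4^lx)\psi(4^lx')\leq3(x/x')^{1/4}$. Consequently
\[
\sum_l\Big(\sum_jy_j\psi\big(4^{(n+1)j+l}y_j\big)\Big)^2
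\leq6\sum_{j'\leq j}2^{-(j-j')/2}\,y_{j'}^{5/4}y_j^{3/4}\leq C\sum_jy_j^2 .
\]
The It\^o isometry and \eqref{weak} now give
$\E M_n^2\leq C\int z^4(R/z^2)\,\nu(dz)\leq CR$.

Let $A_n=\sup_{r>0}\int_0^T\Psi_n(r,t)dt$. This is at most twice the supremum
over $r=4^l$, $l\in\bZ$. On $\Omega_R$ the last term of \eqref{rec} with
$r=4^l$ is at most $M_{n,l}+\eta A_{n+1}$. Since $4\eta/\eps_1\leq1/2$,
\[
A_n\leq C(R+M_n)+\tfrac12A_{n+1}\qquad\text{on }\Omega_R .
\]
We may iterate, because $\sup_nA_n\leq\int_0^T\sum_{j\leq J}Y_j\,dt<\infty$.
Thus $A_0\leq CR+C\sum_n2^{-n}M_n$ on $\Omega_R$, and Chebyshev's inequality
gives $P(A_0>2CR)\leq C'/R$. Finally, $\rho I_{X_j(t)>\rho}\leq\Psi_0(1/\rho,t)$
for $j\leq J$ and $\rho\geq1$. Therefore
$\|\max_{j\leq J}Y_j\|_{L^{1,\infty}(0,T)}\leq T+A_0$. Let $J\to\infty$. \qed

We turn to the equation
\begin{equation}\label{gen}
du=(a^{il}u_{x^ix^l}+Au+f)\,dt+(\sigma^{ik}u_{x^i}+A^ku+g^k)\,dZ^k_t,
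\qquad u(0)=u_0,
\end{equation}
with solutions defined as in Definition \ref{D:sol}. Here $A$ and $A^k$ are
strongly predictable linear operators such that, for some $K_2$,
\begin{equation}\label{lower}
\|Av\|_{B^s_{p,2}}+\sup_k\|A^kv\|_{B^{s+1}_{p,2}}
\leq K_2\|v\|_{B^{s+2-2\kappa}_{p,2}},\qquad s=\gamma\pm\kappa .
\end{equation}
If $u$ is a solution, then $\Delta_ju$ solves \eqref{model} with
\begin{equation}\label{block}
\ff=4^{-j}(\Delta_jf+r_j),\qquad\fg^k=2^{-j}(\Delta_jg^k+r^k_j),
\end{equation}
where, for $j\geq1$,
\begin{align*}
r_j&=[\Delta_j,a^{il}]u_{x^ix^l}+(a^{il}-a^{il}_j)\Delta_ju_{x^ix^l}
-(D_ia^{il}_j)\Delta_ju_{x^l}+\Delta_jAu,\\
r^k_j&=[\Delta_j,\sigma^{ik}]u_{x^i}+(\sigma^{ik}-\sigma^{ik}_j)\Delta_ju_{x^i}
+\Delta_jA^ku .
\end{align*}
For $j=0$ there are further terms of norm at most $C\|\Delta_0u\|_p$, because
$P_0=0$. Lemma \ref{L:comm} applies to $a^{il}$ with exponent $s$ and to
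$\sigma^{ik}$ with exponent $s+1$, since $3\kappa<\kappa_0$. Together with
\eqref{moll} and \eqref{lower} it gives
\begin{equation}\label{rem}
\sum_j4^{js}\|r_j\|_p^2+\sup_k\sum_j4^{j(s+1)}\|r^k_j\|_p^2
\leq C\|u\|^2_{B^{s+2-2\kappa}_{p,2}},\qquad s=\gamma\pm\kappa .
\end{equation}

The first of the two theorems of this section constructs the solution, and
the second gives its exact regularity. Their constants depend only on
$d,p,\gamma,\kappa_0,\delta,K,K_1,K_2,T$ and, where it appears, $q$.

\begin{thm}\label{T:besov}
Let $s=\gamma-\kappa$, and let $u_0$ be $\cF_0$-measurable. Whenever the
right-hand side below is finite, \eqref{gen} has a unique solution, and
\begin{equation}\label{besov}
\|u\|^2_{\bB^{s+2}}\leq C\Big(\E\|u_0\|^2_{B^{s+1}_{p,2}}+\|f\|^2_{\bB^s}
+\sum_k\wh\lambda_k\|g^k\|^2_{\bB^{s+1}}\Big).
\end{equation}
\end{thm}

\pf Let $I$ denote the bracket in \eqref{besov}, and let $u$ be a solution.
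Let $\tau$ be the first time, capped at $T$, at which
$\int_0^t\|u\|^2_{B^{s+2}_{p,2}}$ reaches $n$. Apply Lemma \ref{L:two} to
$2^{j(s+2)}\Delta_ju$, sum over $j$, and use \eqref{block} and \eqref{rem}:
\[
\E\|u(t\wedge\tau)\|^2_{B^{s+1}_{p,2}}
+\E\int_0^{t\wedge\tau}\|u\|^2_{B^{s+2}_{p,2}}
\leq CI+C\,\E\int_0^{t\wedge\tau}\|u\|^2_{B^{s+2-2\kappa}_{p,2}}<\infty .
\]
We have $C\|u\|^2_{B^{s+2-2\kappa}_{p,2}}\leq\frac12\|u\|^2_{B^{s+2}_{p,2}}
+C'\|u\|^2_{B^{s+1}_{p,2}}$. Gronwall's inequality and $n\to\infty$ give
\eqref{besov}, and hence uniqueness.

For existence, consider first $du=(\delta\Delta u+f)dt+g^kdZ^k_t$. If the data
have spectrum in a fixed ball, this is a linear equation with a bounded
operator in a closed subspace of $L^p$, so it is solvable. General data are
reached by approximation. Indeed, the solutions converge in $\bB^{s+2}$ by
\eqref{besov}, and then, by the equation, uniformly in $t$ in $H^s_p$ in mean
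square. Next, for $\rho\in[0,1]$, replace $(a,\sigma^k,A,A^k)$ by
$((1-\rho)\delta I_{d\times d}+\rho a,\rho\sigma^k,\rho A,\rho A^k)$.
Condition \eqref{par} is preserved, so \eqref{besov} holds uniformly in
$\rho$. The operators in the drift and in the noise are Lipschitz in $\rho$ as
maps from $\bB^{s+2}$ to $\bB^s$ and $\bB^{s+1}$, uniformly in $k$. Hence the
contraction principle in $\bB^{s+2}$ carries solvability from $\rho=0$ to
$\rho=1$ in steps of fixed length. \qed

\begin{thm}\label{T:small}
Let \eqref{data} hold with $\wh\lambda_k$ in place of $\lambda_k$. Then
\eqref{gen} has a unique solution. Its paths are in $\cX^{\gamma+2}_p$ a.s.,
and $\E\|u\|^q_{\cX^{\gamma+2}_p}\leq C\cN^q$ for all $q\in(0,2)$.
\end{thm}

\pf We may assume $q\geq1$. Theorem \ref{T:besov} gives a unique solution, and
$\|u\|_{\bB^{\gamma+2-\kappa}}\leq C\cN$.

{\bf Step 1.} Put $U_j=2^{j(\gamma+2)}\Delta_ju$. Let $v_j$ solve
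\eqref{model} with
\[
v_j(0)=U_j(0),\qquad\ff_j=2^{j\gamma}\Delta_jf,\qquad
\fg^k_j=2^{j(\gamma+1)}\Delta_jg^k .
\]
To see that $v_j$ exists, note that for fixed $j$ equation \eqref{model} has
the form \eqref{gen}. Its leading coefficients $a_j$ and
$\sigma^k_jI_{\beta_k\neq0}$ are smooth and have the same $\delta$ and $K$. So
Theorem \ref{T:besov} applies with $s=0$, and $B^2_{p,2}\subset H^2_p$.

By \eqref{block}, $w_j=U_j-v_j$ solves \eqref{model} with zero initial value
and free terms $2^{j\gamma}r_j$ and $2^{j(\gamma+1)}r^k_j$. By \eqref{rem} with
$s=\gamma+\kappa$, their $L^p$-norms are at most
$C2^{-j\kappa}\|u\|_{B^{\gamma+2-\kappa}_{p,2}}$. Set
\[
\zeta_j=2^{-j}\sup_{t\leq T}\|w_j(t)\|_p+\|w_j\|_{L^2(0,T;L^p)} .
\]
Lemma \ref{L:two}, used at $T$ and at first passage times, gives
$P(\zeta_j>R)\leq C4^{-j\kappa}\cN^2R^{-2}$. Hence $\zeta=\sum_j\zeta_j$
satisfies $\E\zeta^q\leq C\cN^q$.

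Next let $V_j=Y_j^{-\theta}v_j$ and
\[
\Gamma_J=\sup_{t\leq T}\Big(\sum_{j\geq J}4^{-j}\|V_j(t)\|_p^p\Big)^{1/p}
+\Big(\int_0^T\|(V_j)_{j\geq J}\|_p^p\,dt\Big)^{1/p}.
\]
In the same way, Lemma \ref{L:weighted}, monotone convergence and \eqref{LP}
give $P(\Gamma_0>R)\leq C\cN^pR^{-p}$. If only the levels $j\geq J$ are used,
the right-hand side in that lemma tends to $0$ as $J\to\infty$, by dominated
convergence. So $\Gamma_J\downarrow0$ a.s.

{\bf Step 2.} We have $U_j=Y_j^\theta V_j+w_j$ and
$Y_j^\theta\leq\Xi^\theta4^{j\theta}$. Since $2^{-j}4^{j\theta}=4^{-j/p}$,
\[
\sup_{t\leq T}\Big(\sum_{j\geq J}2^{-jp}\|U_j(t)\|_p^p\Big)^{1/p}
\leq\Xi^\theta\Gamma_J+\sum_{j\geq J}\zeta_j .
\]
For $J=0$ this bounds $\sup_t\|u(t)\|_{B^{\gamma+1}_{p,p}}$. Letting
$J\to\infty$, we see that $\sum_j\Delta_ju$ converges in $B^{\gamma+1}_{p,p}$
uniformly in $t$. So $u$ is c\`adl\`ag in this space.

Secondly, $\gamma+1+2/p=\gamma+2-2\theta$, and \eqref{LP} gives
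\[
\|u(t)\|_{H^{\gamma+1+2/p}_p}\leq C\Xi^\theta\|V(t)\|_p
+C\sum_j4^{-j\theta}\|w_j(t)\|_p .
\]
Here $4^{-j\theta}\|w_j\|_{L^p(0,T;L^p)}\leq
(2^{-j}\sup_t\|w_j\|_p)^{1-2/p}\|w_j\|_{L^2(0,T;L^p)}^{2/p}\leq\zeta_j$.

Thirdly,
\[
\|u(t)\|_{H^{\gamma+2}_p}\leq C\Big(\sup_jY_j(t)\Big)^\theta\|V(t)\|_p
+C\sum_j\|w_j(t)\|_p .
\]
The last sum has norm at most $\zeta$ in $L^2(0,T)\subset L^{2,p}(0,T)$. With
$h(t)=\|V(t)\|_p$, the decreasing rearrangement of $(\sup_jY_j)^\theta h$ at
$2t$ is at most $(\Xi/t)^\theta h^*(t)$. Since $1/2-\theta=1/p$, its
$L^{2,p}$ quasi-norm is at most $C\Xi^\theta\|h\|_{L^p(0,T)}$.

Altogether, $\|u\|_{\cX^{\gamma+2}_p}\leq C(\Xi^\theta\Gamma_0+\zeta)$. As
$q<2$, H\"older's inequality, Lemma \ref{L:Y} and Step 1 yield
\[
\E(\Xi^\theta\Gamma_0)^q\leq\big(\E\,\Xi^{q/2}\big)^{1-2/p}
\big(\E\,\Gamma_0^{pq/2}\big)^{2/p}\leq C\cN^q .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{T:main} and Theorem \ref{T:sharp}}

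\noindent{\bf Proof of Theorem \ref{T:main}.} Decreasing $m$ does not increase
$\lambda_k$, so we may assume $m<2$. Let $\eta$ be the constant of Section 3.
For an integer $n\geq1$ put
\[
E_n=\{(k,z):|z|\geq1\}\cup\{(k,z):k\leq n,\ |z|\geq1/n\}.
\]
By Assumption \ref{A:noise}, $\sum_k\nu_k\{z:(k,z)\in E_n\}<\infty$. Let
$h_k(z)=n^{-1}(1\wedge|z|^{m-2})$ on $E_n$, and $h_k(z)=1$ elsewhere. Then
$z^2h_k(z)\leq z^2\wedge|z|^m$. By dominated convergence we can fix $n$ so
that $\sum_k\int z^2h_k\,d\nu_k\leq\eta$.

The random variable
\[
\varrho=\exp\Big(T\sum_k\int(1-h_k)\,d\nu_k\Big)
\prod_k\prod_{t\leq T}h_k(Z^k_t-Z^k_{t-})
\]
is bounded, strictly positive and has mean one. Let $\wt P=\varrho P$. By
Girsanov's theorem for random measures \cite[III.3 and II.4]{JS}, under
$\wt P$ and on $[0,T]$ the $W^k$ remain independent $\{\cF_t\}$-Wiener
processes, and the $N^k$ are independent $\{\cF_t\}$-Poisson measures with
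intensities $h_k\,d\nu_k\,dt$. Thus
\[
Z^k_t=\wt\alpha_kt+\beta_kW^k_t+J^k_t,\qquad|\wt\alpha_k|\leq n\lambda_k,
\]
where $J^k$ is the sum of all jumps of $Z^k$, compensated under $\wt P$. The
variances of $\beta_kW^k$ and $J^k$ per unit time add up to at most
$\lambda_k$. Regarded as separate driving processes, they satisfy
\eqref{small} under $\wt P$.

Stochastic integrals and convergence in probability are the same for the
equivalent measures $P$ and $\wt P$. In particular the series in Definition
\ref{D:sol} converges, since its integrands $H^k$ satisfy
$\sum_k\lambda_k\int_0^T|H^k|^2dt<\infty$ a.s. Under $\wt P$, equation
\eqref{main} is \eqref{gen} with
\[
Au=b^iu_{x^i}+cu+\sum_k\wt\alpha_k(\sigma^{ik}u_{x^i}+\mu^ku),\qquad
A^ku=\mu^ku,
\]
and with $f+\sum_k\wt\alpha_kg^k$ in place of $f$. For $s=\gamma\pm\kappa$,
the functions $b^i,c$ are multipliers of $B^s_{p,2}$, the $\sigma^{ik}$ are
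multipliers of $B^{s+1-2\kappa}_{p,2}$, and the $\mu^k$ are multipliers of
$B^{s+1}_{p,2}$. So \eqref{lower} holds. The constant $K_2$ depends on $n$,
which is harmless because $\eta$ does not depend on $K_2$. Since $\varrho$ is
bounded, the norm of the new data under $\wt P$ is at most $C\cN$.

Theorem \ref{T:small} now gives existence, uniqueness and
$u\in\cX^{\gamma+2}_p$ a.s. Let $0<q<m$ and $X=\|u\|_{\cX^{\gamma+2}_p}$. By
H\"older's inequality,
\[
\E X^q\leq\big(\E[\varrho X^{2q/m}]\big)^{m/2}
\big(\E\varrho^{-m/(2-m)}\big)^{1-m/2}.
\]
The first factor is at most $C\cN^q$ by Theorem \ref{T:small}, as $2q/m<2$.
The exponential formula for Poisson measures gives
\[
\E\varrho^{-m/(2-m)}\leq
\exp\Big(T\sum_k\int\big(h_k^{-m/(2-m)}-1\big)d\nu_k\Big).
\]
This is finite, because the integrand vanishes off $E_n$ and is at most
$C(1\vee|z|^m)$ on $E_n$. Hence \eqref{est} holds. \qed

\noindent{\bf Proof of Theorem \ref{T:sharp}.} In (i)--(iii), let
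$\tau_1<\tau_2<\cdots$ be the jump times of $Z$. Between them $u$ solves the
heat equation with free term $f$, and at each of them $1+\sigma D$ is applied
to $u$.

(i) By \eqref{LP} there is $\phi\in H^{\gamma+2}_p\setminus B^{\gamma+2}_{p,r}$.
Then $\psi=\phi'\notin B^{\gamma+1}_{p,r}$. Take $u_0=\phi$ and $f=-\phi''$.
Then $u=\phi$ before $\tau_1$, and
\[
u(t)=\phi+\sigma T_{t-\tau_1}\psi\qquad\text{for }\tau_1\leq t<\tau_2 .
\]
In particular $u(\tau_1)\notin B^{\gamma+1}_{p,r}$. For $j\geq1$ and
$t\leq4^{-j}$ the multipliers $e^{t\xi^2}\varphi(2^{-j}\xi)$ are uniformly
bounded on $L^p$. Therefore
\begin{equation}\label{heat}
2^{js}\|\Delta_j\psi\|_p\leq C\|T_t\psi\|_{B^s_{p,p}}
\leq C\|T_t\psi\|_{H^s_p},\qquad0<t\leq4^{-j}.
\end{equation}
Let $t_0>0$. By \eqref{heat}, $T_\cdot\psi\in L^{2,r}(0,t_0;H^{\gamma+2}_p)$
would imply $\psi\in B^{\gamma+1}_{p,r}$. Likewise
$T_\cdot\psi\in L^p(0,t_0;H^s_p)$ would imply $\psi\in B^{s-2/p}_{p,p}$, and
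this space is contained in $B^{\gamma+1}_{p,r}$ when $s>\gamma+1+2/p$. This
proves (i).

The last implication also shows that the solution of
$du=u_{xx}dt+g(x)dZ_t$, $u_0=0$, can belong to $\bH^{\gamma+2}_p$ only if
$g\in B^{\gamma+2-2/p}_{p,p}$. This is the claim made in Remark
\ref{R:limits}(i).

(ii) Take $r=2$ above. The jump of $u$ at $\tau_2$ is
$\sigma\psi+\sigma^2T_{\tau_2-\tau_1}\psi'$. Here $\psi\in B^{\gamma+1}_{p,p}$,
and $\tau_2-\tau_1$ is exponential and independent of $\tau_1$. Since
$\psi'\notin B^\gamma_{p,2}$, inequality \eqref{heat} for $\psi'$ gives
$\int_0^{T/2}\|T_t\psi'\|^2_{B^{\gamma+1}_{p,p}}dt=\infty$. So the norm of this
jump has infinite second moment on $\{\tau_2\leq T\}$.

(iii) Here $u(t)=(1+\sigma D)^{Z_t}w$ with $w=T_tu_0$. The operator
$(1+\sigma D)^{-1}$ is convolution with a probability density. Hence
$\sigma D(1+\sigma D)^{-1}$ has norm at most $2$ on $H^s_p$, and
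$\|(1+\sigma D)^nw\|_{H^s_p}\geq(|\sigma|/2)^n\|D^nw\|_{H^s_p}$. Let $n\geq2$
be even. Using $H^1_p(\bR)\subset C^0(\bR)$ and evaluating
$(1-\Delta)^{(s-1)/2}D^nw$ at $x=0$, we get
\[
\|D^nw\|_{H^s_p}\geq C^{-1}\int(1+\xi^2)^{(s-1)/2}\xi^ne^{-(t+1/4)\xi^2}d\xi
\geq C_1^{-n}n^{n/2}.
\]
For the last step, restrict the integral to $[\sqrt n,\sqrt n+1]$. Since
$P(Z_t=n)\geq e^{-t}t^nn^{-n}$, it follows that
\[
\E\|u(t)\|^q_{H^s_p}\geq\sum_{n\geq2\text{ even}}C_2^{-n}n^{n(q/2-1)}=\infty .
\]

(iv) Take $\zeta\in C_c^\infty(-1,1)$ with $0\leq\zeta\leq1=\zeta(0)$. For
integers $M,R\geq1$ let
\[
\sigma^k(x)=\eps\,\zeta(x/R-3k)I_{k\leq M},\qquad
u_0(x)=M^{-1/p}\sum_{k\leq M}e^{-(x-3kR)^2}.
\]
The $\sigma^k$ have disjoint supports, and the required bounds hold uniformly
in $M$ and $R$. For almost every $\omega$, $u(T)$ is obtained from $u_0$ by a
finite composition of heat operators and operators $1+\sigma^kD$. As
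$R\to\infty$, multiplication by $\sigma^{k'}(\cdot+3kR)$ converges strongly on
every $H^n_p$ to multiplication by $\eps I_{k'=k}$, for $k\leq M$. Treat the
$M$ terms of $u_0$ separately. Since they move apart from each other, almost
surely
\[
\lim_{R\to\infty}\|u(T)\|^p_{H^s_p}
=\frac1M\sum_{k\leq M}\big\|(1+\eps D)^{Z^k_T}T_Te^{-x^2}\big\|^p_{H^s_p}.
\]
The summands are independent and identically distributed, and they have
infinite mean by (iii). So the right-hand side tends to infinity a.s.\ as
$M\to\infty$.

(v) Fix $0<\beta<1/2-1/p$ and a real even Schwartz function $\phi\neq0$ with
spectrum in $[-1/2,1/2]$. With $I_j=(4^{-j},4^{1-j}]$, put
\[
\sigma_n(t,x)=n^{-\beta}\sum_{j=1}^nI_{t\in I_j}\cos(2^jx),\qquad
u_0(x)=n^{-1/p}\phi(x)\sum_{j=1}^n\sin(2^jx).
\]
Each $\sigma_n$ is Lipschitz in $x$ and $|\sigma_n|\leq n^{-\beta}$, so the
family has a common modulus of continuity. Also $\|u_0\|_{B^0_{p,p}}\leq C$.
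Let $h(t)=(\sigma_n(t)DT_tu_0,T_{1-t}\phi)$. For $t\in I_j$, $j\leq n$, only
the $j$-th term of $u_0$ contributes, and Plancherel's theorem gives
\[
h(t)=\frac{n^{-\beta-1/p}}{4\pi}\int(2^j+\xi)\,
e^{-t(2^j+\xi)^2-(1-t)\xi^2}|\wh\phi(\xi)|^2d\xi\geq C^{-1}n^{-\beta-1/p}2^j .
\]
Hence $\|h\|_{L^2(0,1)}\geq C^{-1}n^{1/2-1/p-\beta}\to\infty$. The solution is
square integrable by Theorem \ref{T:besov}. It satisfies $\E u(t)=T_tu_0$ and
\[
(u(1),\phi)=(u_0,T_1\phi)+\int_0^1(\sigma_nu_x,T_{1-t}\phi)\,dW_t .
\]
So $\E\big[(u(1),\phi)\int_0^1h\,dW\big]=\|h\|^2_{L^2(0,1)}$. Since
$\int_0^1h\,dW$ is Gaussian, H\"older's inequality gives
$\E|(u(1),\phi)|^q\geq C^{-1}\|h\|^q_{L^2(0,1)}\to\infty$. As
$|(u(1),\phi)|\leq C\|u\|_{\cX^1_p}$, this proves (v). \qed

\end{document}
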